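\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\Feyn}{\mathrm{F}}
\newcommand{\aFeyn}{\mathrm{aF}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Cc}{C^{\infty}_{\mathrm{c}}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\Hloc}{H_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
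\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Feynman propagators by a Fourier transform in time]
{Feynman propagators for normally hyperbolic operators by a Fourier transform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normally hyperbolic operators, Dirac-type operators, Feynman propagators, Hadamard states}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Islam and Strohmaier on the existence, uniqueness and positivity of Feynman parametrices for normally hyperbolic operators on vector bundles over globally hyperbolic spacetimes.
After an elementary normalisation, the Pauli-Jordan operator satisfies $G = 2G\beta\partial_t\beta G$, where $\beta$ is a bump function of time.
Splitting $\partial_t$ into its positive and negative frequency parts gives a closed formula for an exact Feynman propagator, and positivity becomes Plancherel's theorem on the real line.
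No microlocal normal form, deformation of the spacetime or spectral theory on a Cauchy hypersurface is needed.
The same argument covers Dirac-type operators.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

% ================================================
\section*{Introduction}
% ================================================

A normally hyperbolic operator $\square$ on a globally hyperbolic spacetime has two inverses singled out by causality, the retarded and advanced Green's operators $G^{\ret}$ and $G^{\adv}$.
Quantum field theory asks for a third, the Feynman propagator.
In Minkowski spacetime it is obtained by adding to $G^{\adv}$ the positive frequency part of the Pauli-Jordan operator $G = G^{\ret} - G^{\adv}$.
On a general spacetime this recipe seems to be unavailable.
Solutions need not be tempered in time, and a projection onto positive frequencies does not commute with $\square$.

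Duistermaat and H\"ormander~\cite{DH} replaced the condition on frequencies by one on the wavefront set.
They showed for scalar operators that it determines a parametrix up to a smooth kernel, and that this parametrix can be chosen with a positivity property.
Radzikowski~\cite{Ra} connected their result with Hadamard states.
Islam and Strohmaier~\cite{IS} extended it to vector bundles and obtained exact propagators.
Their proof conjugates $\square$ microlocally to a coordinate derivative by Fourier integral operators and then patches together inverses of the model operator.
For positivity, the conjugation has to respect adjoints along entire null geodesics, and the patching needs a microlocal partition of unity which commutes with $\square$ near the light cone.

The purpose of this article is to show that the Minkowski recipe works on every globally hyperbolic spacetime, if the projection is inserted in the right place.
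A conformal rescaling and a choice of frame bring the operator to the form $\partial_t^2 + A(t)$.
If $\beta \in \Cc(\R)$ is real and $\int \beta^2 \, \rd t = 1$, then the familiar time-slice identity reads $G = 2G\beta\partial_t\beta G$.
Let $\Pi_+$ be the projection onto positive frequencies in the single variable $t$.
We show that
\begin{equation} \label{eq:formula} \tag{$*$}
	G^{\Feyn} = G^{\adv} + 2\, G \beta \, \partial_t \Pi_+ \, \beta G
\end{equation}
is a Feynman propagator.
The factors $\beta$ remove the problem of growth in time.
The outer factors $G$ make the second term an exact bisolution, whatever stands between them.
The wavefront set is correct because a null covector never annihilates $\partial_t$.
Finally, positivity holds because $\ri\partial_t\Pi_+ \geq 0$ on the real line.

There are several other routes to Feynman propagators and Hadamard states.
The deformation method~\cite{FNW}, recently extended to timelike boundaries in~\cite{CS}, builds a state on an ultrastatic spacetime by spectral theory, determines its singularities, and propagates them through an interpolating spacetime.
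The pseudodifferential method~\cite{GW,Ge} factorises the equation to infinite order, and the approach in~\cite{Le} sums and glues Hadamard series.
None of these steps occurs here.
We use only the textbook results stated in Appendix~\ref{app:quoted}, and no result of~\cite{IS}.
In particular, we prove the classical fact that $G$ is a Lagrangian distribution rather than quote it.

We do not know of an earlier appearance of~\eqref{eq:formula}, but its ingredients have a history.
The time-slice identity is standard, see e.g.~\cite{Di,Ge}.
Brum and Fredenhagen~\cite{BF}, and Fewster and Lang~\cite{FL} for Dirac fields, obtained Hadamard states on special spacetimes by cutting off the Pauli-Jordan operator smoothly and taking the positive spectral part of the resulting operator.
Smooth cutoffs followed by a Fourier integral over a half-line are used along timelike curves in Fewster's quantum energy inequality~\cite{Fe}.
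Frequency splitting along null generators underlies holographic constructions such as~\cite{Mo}.
Vasy~\cite{Va} derived positivity of propagator differences from the sign of a commutator, under assumptions on the global dynamics.

% ================================================
\section{The setup and the main results}
% ================================================

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $n \geq 2$ and signature $(-,+,\ldots,+)$, and let $E \to M$ be a smooth complex vector bundle.
Principal symbols are normalised so that $-\ri\partial_j$ has symbol $\xi_j$.
A second-order differential operator $\square$ on $E$ is \emph{normally hyperbolic} if its principal symbol is $p(x,\xi) := g_x^{-1}(\xi,\xi)$ times the identity.
Its retarded and advanced Green's operators are $G^{\ret}$ and $G^{\adv}$, and $G := G^{\ret} - G^{\adv}$.

We use the metric volume to regard all sections as halfdensity-valued, and we omit the halfdensity bundle $\varOmega^{1/2}$ from the notation where possible.
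A sesquilinear form $(\cdot|\cdot)$ on $E$ is linear in its second argument, and $(u|v)_M := \int_M (u|v)$.
An operator $B$ is \emph{formally selfadjoint} if $(Bf|f')_M = (f|Bf')_M$ for all test sections $f,f'$.
We write $B \geq 0$ if $(f|Bf)_M \geq 0$ for all test sections $f$.

Operators are identified with their Schwartz kernels, and $\equiv$ denotes equality modulo smooth kernels.
The set $\WF'(B)$ consists of all $(x,\xi;y,\eta)$ such that $(x,\xi;y,-\eta) \in \WF(B)$, including any points at which one of the two covectors vanishes.
Let $\dot T^*M$ be the cotangent bundle without its zero section and $\varDelta$ the diagonal in $\dot T^*M \times \dot T^*M$.
The light cone $\cN := \{p = 0\} \subset \dot T^*M$ is the disjoint union of $\cN_+$ and $\cN_-$, on which the vector $g^{-1}\xi$ is future-directed and past-directed, respectively.
With $\varPhi_\lambda$ denoting the geodesic flow, the \emph{geodesic relation} is
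\[
	C := \{ (x,\xi;y,\eta) \in \cN \times \cN \mid (x,\xi) = \varPhi_\lambda(y,\eta) \text{ for some } \lambda \in \R \}.
\]
Its subsets $C^{\pm}$ are defined by requiring $\pm\lambda > 0$.
We also need the decomposition of $C$ into the two disjoint closed sets
\[
	\varLambda_{\pm} := C \cap (\cN_{\pm} \times \cN_{\pm}).
\]
We write $I^m(C') = I^m\big(M \times M, C'; \Hom(E,E)\big)$ for the polyhomogeneous Lagrangian distributions of order $m$ associated with $C$, and likewise for $\varLambda_\pm$.
Such a distribution is \emph{non-characteristic} at a point if its principal symbol is invertible there.

\subsection{Feynman parametrices and propagators}

\begin{definition}
	A \emph{parametrix} of $\square$ is a continuous map $F : \Cc(M;E) \to C^\infty(M;E)$ with $\square F \equiv I \equiv F\square$.
	It is a \emph{propagator} if both relations are equalities.
	It is called \emph{Feynman} if $\WF'(F) \subset \varDelta \cup C^+$, and \emph{anti-Feynman} if $\WF'(F) \subset \varDelta \cup C^-$.
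	The same terms are used for Dirac-type operators.
\end{definition}

\begin{theorem}[Existence and uniqueness] \label{thm:main}
	Every normally hyperbolic operator $\square$ on $E$ has a Feynman parametrix $G^{\Feyn}$ and an anti-Feynman parametrix $G^{\aFeyn}$.
	They are unique modulo smooth kernels and can be chosen to be propagators.
	For every $k \in \R$, they extend to continuous maps $\Hc^k(M;E) \to \Hloc^{k+1}(M;E)$.
	Moreover,
	\[
		G^{\Feyn} - G^{\aFeyn} \in I^{-3/2}\big(M \times M, C'; \Hom(E,E)\big),
	\]
	and this difference is non-characteristic at every point of $C$.
\end{theorem}

This is~\cite[Thm.~1.2]{IS}, with the addition that the inverses can be taken to be exact.
For scalar operators it goes back to~\cite[Thm.~6.5.3]{DH}.
No bundle metric is involved so far.
When there is one, the propagator~\eqref{eq:formula} has the following properties without any modification.

\begin{theorem}[Positivity] \label{thm:positivity}
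	Suppose that $\square$ is formally selfadjoint with respect to a non-degenerate sesquilinear form $(\cdot|\cdot)$ on $E$.
	Then there is a Feynman propagator $G^{\Feyn}$ such that the bisolutions
	\[
		\omega_+ := -\ri(G^{\Feyn} - G^{\adv}), \qquad \omega_- := -\ri(G^{\Feyn} - G^{\ret})
	\]
	are formally selfadjoint and satisfy $\WF'(\omega_\pm) = \varLambda_\pm$.
	If the form is positive-definite, then $\omega_+ \geq 0$ and $\omega_- \geq 0$, and $\omega_\pm$ are the two-point functions of a quasifree Hadamard state.
\end{theorem}

The assertions about $\omega_+$ contain~\cite[Prop.~1.3, Thm.~1.4]{IS}, whose scalar version for parametrices is~\cite[Thm.~6.6.2]{DH}.
Fewster and Strohmaier~\cite{FS} pointed out that a state also requires $\omega_- \geq 0$.
They obtained this by correcting the propagator of~\cite{IS} with a domination lemma for smooth kernels.
Here both inequalities come from one identity.

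We call a first-order differential operator $D$ on $E$ \emph{Dirac-type} if $\sigma_D(\xi)^2 = \epsilon\, g^{-1}(\xi,\xi)$ for a fixed sign $\epsilon = \pm 1$.
Its retarded and advanced Green's operators are $S^{\ret}$ and $S^{\adv}$, and $S := S^{\ret} - S^{\adv}$.

\begin{theorem} \label{thm:Dirac}
	Let $D$ be a Dirac-type operator that is formally selfadjoint with respect to a non-degenerate sesquilinear form $(\cdot|\cdot)$ on $E$.
	Then $D$ has a Feynman propagator $S^{\Feyn}$ for which $\omega := -\ri(S^{\Feyn} - S^{\adv})$ is formally selfadjoint.
	Suppose further that $(\sigma_D(\nu)\cdot|\cdot)$ is positive-definite along a smooth spacelike Cauchy hypersurface, where the conormal $\nu$ is positive on future-directed vectors.
	Then $S^{\Feyn}$ can be chosen so that $0 \leq \omega \leq -\ri S$.
\end{theorem}

Up to sign conventions this is~\cite[Thm.~1.5]{IS}, supplemented by the upper bound needed for a fermionic state, cf.~\cite{FS}.
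We allow both signs $\epsilon$ because, in our signature, definiteness of $(\sigma_D(\nu)\cdot|\cdot)$ forces $\epsilon = -1$.
For the opposite orientation of $\nu$ the inequalities are reversed, as one sees by changing the sign of the form.

% ================================================
\section{Frequency splitting}
% ================================================

The labels \ref{q:split}--\ref{q:transport} refer to Appendix~\ref{app:quoted}.
By~\ref{q:split} we may assume that
\[
	M = \R \times \Sigma, \qquad g = N^2(-\rd t^2 + h_t).
\]
We write $x = (t,\bx)$, $y = (s,\by)$ and $\xi = (\tau,\bk)$.

\subsection{A normalisation of the operator}

Reductions of the following kind are customary, see e.g.~\cite{GW,Ge}.

\begin{lemma} \label{lem:normal}
	The bundle $E \otimes \varOmega^{1/2}$ can be identified with the pullback of a bundle over $\Sigma$ in such a way that
	$N \square N = \partial_t^2 + A(t)$,
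	where $A(t)$ is a smooth family of differential operators on $\Sigma$.
	If $\square$ is formally selfadjoint, then the density-valued form $(\cdot|\cdot)$ is independent of $t$ under this identification.
\end{lemma}

\begin{proof}
	The principal symbol of $N\square N$ is $-\tau^2 + |\bk|_{h_t}^2$.
	Hence $\nabla := \frac12 [N\square N, t]$ has the form $\partial_t + c$ in any local frame, with $c$ a matrix-valued function.
	It is therefore a covariant derivative along the lines $\R \times \{\bx\}$.
	Identify the fibres over each line by parallel transport.
	Then $\nabla = \partial_t$, so $N\square N - \partial_t^2$ commutes with $t$ and contains no $t$-derivatives.

	If $\square$ is formally selfadjoint, then $\partial_t$ is a commutator of two formally selfadjoint operators and thus formally skew-adjoint.
	By integration by parts, this says that the $t$-derivative of the form vanishes.
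\end{proof}

The operator $N\square N$ is normally hyperbolic for $N^{-2}g$.
This metric has the same causal relation as $g$ and the same sets $C$, $C^\pm$, $\varLambda_\pm$, since on $\cN$ the Hamiltonian vector fields of $N^2p$ and $p$ differ by the factor $N^2$.
The bijection $F \mapsto NFN$ takes parametrices, propagators and Green's operators of $N\square N$ to those of $\square$, and it preserves every property in Theorems~\ref{thm:main} and~\ref{thm:positivity}.
In the proofs of these two theorems we therefore assume that
\begin{equation} \label{eq:normal}
	N = 1, \qquad \square = \partial_t^2 + A(t).
\end{equation}

Now $\cN_\pm = \{\tau = \mp|\bk|_{h_t} \neq 0\}$, and $\rd t/\rd\lambda = -\tau$ along the geodesic flow.
Consequently
\begin{equation} \label{eq:relations}
	C^{\pm} = \big(\varLambda_\pm \cap \{t > s\}\big) \cup \big(\varLambda_\mp \cap \{t < s\}\big),
	\qquad
	C \cap \{t = s\} \subset \varDelta.
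\end{equation}
Every inextendible null geodesic crosses every time slice exactly once, and transversally.
A point of $\varLambda_\pm$ is therefore a smooth function of $t$, $s$ and the spatial part $(\by,\theta)$ of $(y,\eta)$, and these can be prescribed freely.
So $\varLambda_\pm \cong \R^2 \times \dot T^*\Sigma$ is an embedded conic submanifold of $\dot T^*(M \times M)$.
It is closed by homogeneity, and it is a canonical relation because it is the flow-out of the diagonal of $\cN_\pm$.
In the coordinates $(t,s,\by,\theta)$, the Hamiltonian vector field $X_p$ acting in the first factor is $-2\tau\,\partial/\partial t$.

\subsection{The singularities of the Pauli-Jordan operator}

The next proposition is classical, and so is its proof by geometrical optics; see~\cite{La} and~\cite[Sec.~5.1]{Du}, and~\cite[App.~A]{BaS} or~\cite[App.~A]{St} for vector bundles.
We denote the Heaviside function by $\Theta$.

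\begin{proposition} \label{prop:PJ}
	One has $G = K_+ + K_-$, where $K_\pm \in I^{-3/2}(\varLambda_\pm')$ is non-characteristic at every point of $\varLambda_\pm$.
	In particular, $\WF'(G) \subset C$.
	Furthermore, all points of $\WF'(G^{\ret})$ and $\WF'(G^{\adv})$ with $x = y$ belong to $\varDelta$.
\end{proposition}

\begin{proof}
	We first construct $K \in I^{-3/2}(C')$ such that
	\begin{equation} \label{eq:Cauchy}
		LK := \big(\square K,\ K|_{t=s},\ \partial_t K|_{t=s}\big) = (0,0,I_\Sigma),
	\end{equation}
	where $I_\Sigma$ is the kernel of the identity on $\Sigma$.
	The restrictions exist by~\ref{q:product}, because null covectors have non-zero spatial part.

	Let $K = K_+ + K_-$ with $K_\pm \in I^m(\varLambda_\pm')$.
	By~\eqref{eq:relations}, $K_\pm$ is smooth near the points with $t = s$ and $\bx \neq \by$.
	Near a point with $x = y$, Hamilton-Jacobi theory parametrises $\varLambda_\pm$ by the non-degenerate phase function $\varphi_\pm(t,s,\bx,\theta) - \by\cdot\theta$, where
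	\[
		\partial_t \varphi_\pm = \mp |\rd_{\bx}\varphi_\pm|_{h_t}, \qquad \varphi_\pm|_{t=s} = \bx\cdot\theta.
	\]
	By~\ref{q:symbol} we can write there
	\[
		K_\pm(x,y) \equiv (2\pi)^{1-n} \int_{\R^{n-1}} \re^{\ri(\varphi_\pm - \by\cdot\theta)} a_\pm(x,y,\theta) \, \rd\theta
	\]
	with $a_\pm$ of order $m + \frac12$.
	Setting $t = s$ shows that $K_\pm|_{t=s}$ is a smooth family of pseudodifferential operators on $\Sigma$ of order $m + \frac12$.
	Its principal symbol $k_\pm$ equals the restriction of $\sigma_{K_\pm}$ to $t = s$, up to a nowhere vanishing scalar factor that does not depend on $K_\pm$.
	Likewise, $\partial_t K_\pm|_{t=s}$ has order $m + \frac32$ and principal symbol $\mp\ri|\theta|k_\pm$, where $|\theta| = |\theta|_{h_s}$.
	Together with~\ref{q:transport}, this shows that $L$ maps $I^m(C')$ to the space $\cR^m$ of triples $(R,r_0,r_1)$ in which $R \in I^{m+1}(C')$ and $r_j$ is a smooth family of pseudodifferential operators of order $m + j + \frac12$.

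	This map is onto modulo $\cR^{m-1}$.
	Indeed, $LK - (R,r_0,r_1) \in \cR^{m-1}$ means that
	\begin{equation} \label{eq:transport}
		(-\ri\mathcal{L}_{X_p} + c)\,\sigma_K = \sigma_R, \qquad
		k_+ + k_- = \sigma_{r_0}, \qquad
		-\ri|\theta|(k_+ - k_-) = \sigma_{r_1}.
	\end{equation}
	The last two equations determine $k_\pm$, and hence $\sigma_K$ at $t = s$.
	For fixed $(s,\by,\theta)$, the first is a linear ordinary differential equation in $t$ with leading coefficient $2\ri\tau \neq 0$.
	It has a unique smooth solution on all of $\varLambda_\pm$ with the given initial values.
	By uniqueness this solution is homogeneous of the required degree, so by~\ref{q:symbol} it is the principal symbol of some $K_\pm \in I^m(\varLambda'_\pm)$.

	Apply this to $(0,0,I_\Sigma) \in \cR^{-3/2}$, then to the successive errors, and sum asymptotically.
	The result solves~\eqref{eq:Cauchy} up to smooth errors, which we remove by adding to $K_+$ a smooth kernel from Lemma~\ref{lem:smooth}.
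	In the first step, \eqref{eq:transport} is a homogeneous linear matrix equation whose initial values $k_\pm = \pm\ri/(2|\theta|)$ are invertible.
	Its solution remains invertible for all $t$, so $K_\pm$ is non-characteristic everywhere on $\varLambda_\pm$.

	By~\ref{q:product} we may multiply $K$ by $\Theta(t-s)$.
	The Leibniz rule, \eqref{eq:normal} and~\eqref{eq:Cauchy} give $\square\big(\Theta(t-s)K\big) = \delta(t-s)I_\Sigma = I$, and the same holds for $-\Theta(s-t)K$.
	Applied to a test section, these two kernels give distributions that vanish for $t \ll 0$ and for $t \gg 0$, respectively.
	Hence, by~\ref{q:Green},
	\[
		G^{\ret} = \Theta(t-s)K, \qquad G^{\adv} = -\Theta(s-t)K, \qquad G = K.
	\]
	Over a point $x = y$, all elements of $\WF'(K)$ and of $\WF'(\Theta(t-s))$ satisfy $\xi = \eta$.
	So do their sums, and the last assertion follows from~\ref{q:product}.
\end{proof}

\subsection{Positive and negative frequency parts}

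Fix a real function $\beta \in \Cc(\R)$ with $\int\beta^2\,\rd t = 1$ and put $\chi(t) := \int_{-\infty}^t \beta(r)^2\,\rd r$.
Both functions act on sections by multiplication, and products of operators are compositions.

\begin{lemma} \label{lem:slice}
	One has $G = G[\square,\chi]G = 2G\beta\partial_t\beta G$.
\end{lemma}

\begin{proof}
	Let $u = Gf$ for a test section $f$.
	Since $\square u = 0$, we have
	\[
		v := [\square,\chi]u = \square(\chi u) = \square\big((\chi-1)u\big),
	\]
	and $v$ has compact support by~\ref{q:split}.
	As $\chi u$ vanishes for $t \ll 0$ and $(\chi-1)u$ vanishes for $t \gg 0$, \ref{q:Green} gives $G^{\ret}v = \chi u$ and $G^{\adv}v = (\chi-1)u$.
	Thus $Gv = u$.
	Finally, $[\square,\chi] = 2\chi'\partial_t + \chi'' = 2\beta^2\partial_t + 2\beta\beta' = 2\beta\partial_t\beta$.
\end{proof}

Once the bundle is identified with a pullback from $\Sigma$, we can define for a test section $u$
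\[
	\hat u(\tau,\bx) := \int_\R \re^{-\ri t\tau} u(t,\bx)\,\rd t,
	\qquad
	(\Pi_\pm u)(t,\bx) := \frac{1}{2\pi}\int_{\mp\tau>0} \re^{\ri t\tau}\,\hat u(\tau,\bx)\,\rd\tau .
\]
Then $\Pi_+ + \Pi_- = I$.
The signs are chosen so that $\Pi_\pm$ keeps the frequencies that occur on $\cN_\pm$.
These operators are not pseudodifferential on $M$, but the defect lies in $\{\tau = 0\}$, away from the light cone.

\begin{lemma} \label{lem:WF}
	Let $B_1, B_2$ be differential operators whose coefficients vanish for large $|t|$.
	For any identification of the bundle with a pullback from $\Sigma$, the operator $GB_1\Pi_\pm B_2G$ is continuous from $\Cc(M;E)$ to $C^\infty(M;E)$, and
	\[
		\WF'(GB_1\Pi_\pm B_2G) \subset \varLambda_\pm .
	\]
\end{lemma}

\begin{proof}
	By~\ref{q:split}, $B_2G$ maps sections supported in a given compact set to sections supported in another fixed compact set.
	So does $B_1\Pi_\pm B_2G$, because $\Pi_\pm$ does not enlarge the projection of the support to $\Sigma$.
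	This gives the continuity, as well as the support condition in~\ref{q:composition}.

	The kernel of $\Pi_\pm$ is $\kappa_\pm(t-s) \otimes I_\Sigma$, where
	\[
		\kappa_\pm(t) = \frac{\mp\ri}{2\pi(t \mp \ri 0)}, \qquad \WF(\kappa_\pm) = \{(0,\tau) \mid \mp\tau > 0\}.
	\]
	By~\ref{q:product}, every point of $\WF'(\Pi_\pm)$ has the form $(t,\bx,\tau,\bk;\,s,\bx,\tau,\bk)$ with $(\tau,\bk) \neq 0$, where either $\tau = 0$, or else $t = s$ and $\mp\tau > 0$.
	If one of the two covectors is null, then $\tau \neq 0$, so the point lies in the diagonal $\varDelta_\pm$ of $\cN_\pm \times \cN_\pm$.
	Differential operators do not enlarge wavefront sets.
	Hence~\ref{q:composition} and Proposition~\ref{prop:PJ} give
	\[
		\WF'(GB_1\Pi_\pm B_2G) \subset C \circ \WF'(\Pi_\pm) \circ C \subset C \circ \varDelta_\pm \circ C = \varLambda_\pm. \qedhere
	\]
\end{proof}

Using the identification of Lemma~\ref{lem:normal}, we now define
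\begin{equation} \label{eq:Gpm}
	G_\pm := 2\,G\beta\,\partial_t\Pi_\pm\,\beta G .
\end{equation}
Lemmas~\ref{lem:slice} and~\ref{lem:WF}, together with $\square G = G\square = 0$, show that
\begin{equation} \label{eq:splitting}
	G = G_+ + G_-, \qquad \square G_\pm = G_\pm\square = 0, \qquad \WF'(G_\pm) \subset \varLambda_\pm .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Uniqueness}

We use the commutator argument of~\cite[Sec.~6.5]{DH}, as is done in~\cite{IS}.
Let $F_1, F_2$ be Feynman parametrices and fix $x,y \in M$.
Choose $\phi \in \Cc(M)$ equal to one near the compact set $Z := J^+(\{x,y\}) \cap J^-(\{x,y\})$.
By~\ref{q:composition}, the operators $(F_1\square - I)\phi F_2$ and $F_1\phi(\square F_2 - I)$ have smooth kernels.
Therefore
\[
	F_1[\square,\phi]F_2 \equiv \phi F_2 - F_1\phi .
\]
By~\ref{q:composition} again, a singularity of the left-hand side at $(x,y)$ would require $z \in \supp\rd\phi$ and covectors such that both $(x,\xi;z,\zeta)$ and $(z,\zeta;y,\eta)$ lie in $\varDelta \cup C^+$.
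Then $z$ equals $x$ or $y$, or lies between them on a null geodesic.
This forces $z \in Z$, which is impossible.
Near $(x,y)$ the right-hand side equals $F_2 - F_1$, so $F_1 \equiv F_2$.
The same argument applies with $C^-$ in place of $C^+$.

\subsubsection{Construction} \label{sec:construction}

Define
\begin{equation} \label{eq:GF}
	G^{\Feyn} := G^{\adv} + G_+ = G^{\ret} - G_-,
	\qquad
	G^{\aFeyn} := G^{\adv} + G_- = G^{\ret} - G_+ .
\end{equation}
By~\eqref{eq:splitting}, both are propagators.
We examine $\WF'(G^{\Feyn})$ over a point $(x,y)$, using~\eqref{eq:relations}.
\begin{enumerate}[label=(\roman*)]
	\item If $x \neq y$ and $t \geq s$, then $x \notin J^-(y)$, so $G^{\adv}$ vanishes near $(x,y)$.
	There $G^{\Feyn} = G_+$, and the points of $\varLambda_+$ over $(x,y)$ lie in $C^+$.
	\item If $x \neq y$ and $t \leq s$, then $G^{\ret}$ vanishes near $(x,y)$.
	There $G^{\Feyn} = -G_-$, and the points of $\varLambda_-$ over $(x,y)$ lie in $C^+$.
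	\item If $x = y$, then $G^{\adv}$ contributes only points of $\varDelta$ by Proposition~\ref{prop:PJ}, and so does $G_+$.
\end{enumerate}
Thus $\WF'(G^{\Feyn}) \subset \varDelta \cup C^+$.
Interchanging $G_+$ and $G_-$ gives $\WF'(G^{\aFeyn}) \subset \varDelta \cup C^-$.

The remaining assertions are unaffected by smooth kernels, so it suffices to prove them for~\eqref{eq:GF}.
The kernel $G_+ - K_+ = K_- - G_-$ is smooth, because its twisted wavefront set lies in $\varLambda_+ \cap \varLambda_- = \emptyset$.
Hence
\begin{equation} \label{eq:GK}
	G_\pm \equiv K_\pm, \qquad G^{\Feyn} - G^{\aFeyn} = G_+ - G_- \equiv K_+ - K_- .
\end{equation}
By Proposition~\ref{prop:PJ}, the difference belongs to $I^{-3/2}(C')$ and is non-characteristic on all of $C$.

Finally, $G^{\adv}$ and $G$ map $\Hc^k$ continuously to $\Hloc^{k+1}$ by Lemma~\ref{lem:Sobolev}.
The operator $\partial_t\Pi_\pm$ commutes with functions on $\Sigma$, and over a bundle chart of $\Sigma$ it is a Fourier multiplier bounded by $|\tau|$.
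It therefore loses at most one derivative, and $G_\pm$ is the composition of the continuous maps
\[
	\Hc^k \xrightarrow{\ \beta G\ } \Hc^{k+1} \xrightarrow{\ 2\beta\partial_t\Pi_\pm\ } \Hc^k \xrightarrow{\ G\ } \Hloc^{k+1}.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

% ================================================
\section{Hadamard states from the frequency splitting}
% ================================================

\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
	Take $G^{\Feyn}$ from~\eqref{eq:GF}, so that $\omega_\pm = \mp\ri G_\pm$.
	These are bisolutions with $\omega_+ - \omega_- = -\ri G$.
	By~\eqref{eq:GK} and Proposition~\ref{prop:PJ}, $\WF'(\omega_\pm) = \varLambda_\pm$.

	Let $f,f'$ be test sections.
	The supports of $G^{\ret}f$ and $G^{\adv}f'$ have compact intersection, so
	\[
		(G^{\ret}f|f')_M = (G^{\ret}f|\square G^{\adv}f')_M = (f|G^{\adv}f')_M .
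	\]
	The same holds with $G^{\ret}$ and $G^{\adv}$ interchanged, and thus $G$ is formally skew-adjoint.
	Consider the test sections $u := \beta Gf$ and $u' := \beta Gf'$.
	The fibre form is independent of $t$ by Lemma~\ref{lem:normal}.
	So~\eqref{eq:Gpm} and Plancherel's theorem in $t$ give
	\begin{equation} \label{eq:Plancherel}
		(f|\omega_\pm f')_M = \pm 2\,(u|\ri\partial_t\Pi_\pm u')_M
		= \frac1\pi \int_\Sigma \int_{\mp\tau>0} |\tau| \, \big(\hat u(\tau,\bx) \big| \hat u'(\tau,\bx)\big) \, \rd\tau .
	\end{equation}
	The same computation in the first argument gives the same value for $(\omega_\pm f|f')_M$.
	Hence $\omega_\pm$ is formally selfadjoint.
	If the form is positive-definite and $f = f'$, then the integrand is non-negative, so $\omega_\pm \geq 0$.

	Two non-negative bisolutions with difference $-\ri G$ are the two-point functions of a gauge-invariant quasifree state of the complex field, and $\WF'(\omega_\pm) = \varLambda_\pm$ is the Hadamard condition; see~\cite{Ge} or~\cite[Sec.~1]{FS} for these definitions.
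\end{proof}

\begin{remark}
	Real fields need no further work.
	An antiunitary conjugation on $E$ that commutes with $\square$ also commutes with $G$ and with $\partial_t = \frac12[\square,t]$.
	It therefore interchanges $\Pi_+$ with $\Pi_-$, and $\omega_+$ with $\omega_-$.
	Hence $W(f,f') := (\bar f|\omega_+f')_M$ satisfies the commutation relation $W(f,f') - W(f',f) = -\ri(\bar f|Gf')_M$ exactly.
	The existence of Hadamard states for such fields was shown in~\cite{FS}.
\end{remark}

% ================================================
\section{The construction for Dirac-type operators}
% ================================================

Islam and Strohmaier~\cite[Sec.~4]{IS} treat Dirac-type operators by splitting $S$ with pseudodifferential operators that commute with $D$ microlocally.
We also split $S$, but we place the projection between two factors of $S$, so that it need not commute with $D$.
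In this section $N$ is arbitrary.
The wavefront set statements of Proposition~\ref{prop:PJ} and Lemma~\ref{lem:WF} remain valid, since the rescaling only multiplies the Green's operators by $N$ on both sides.

\begin{proof}[Proof of Theorem~\ref{thm:Dirac}]
	The operator $\square := \epsilon D^2$ is normally hyperbolic and formally selfadjoint.
	By the uniqueness in~\ref{q:Green}, $D$ commutes with $G^{\ret}$ and $G^{\adv}$.
	So $S^{\ret,\adv} = \epsilon DG^{\ret,\adv}$, and $S = \epsilon DG = \epsilon GD$ is formally skew-adjoint.
	Put $\gamma := N\sigma_D(\rd t)$ and $b := N^{-1/2}\beta$.
	Then $\gamma$ is formally selfadjoint and $\gamma^2 = -\epsilon$.
	The proof of Lemma~\ref{lem:slice}, with $D$ in place of $\square$, gives
	\[
		S = S[D,\chi]S = -\ri\, S b \gamma b S .
	\]
	Let $\nabla$ be the covariant derivative in the proof of Lemma~\ref{lem:normal}.
	Then $\frac12(\nabla + \gamma^{-1}\nabla\gamma)$ is another formally skew-adjoint covariant derivative along the time lines, and it commutes with $\gamma$.
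	We use its parallel transport to define $\Pi_\pm$.
	Both $(\cdot|\cdot)$ and $\gamma$ are then independent of $t$.
	Set
	\[
		S_\pm := -\ri\, S b\gamma\,\Pi_\pm\, b S, \qquad S^{\Feyn} := S^{\adv} + S_+ = S^{\ret} - S_- .
	\]
	We have $DS_\pm = S_\pm D = 0$, and $\WF'(S_\pm) \subset \varLambda_\pm$ by Lemma~\ref{lem:WF} with $B_1 = -\ri Db\gamma$ and $B_2 = bD$.
	The three cases in Section~\ref{sec:construction} show that $S^{\Feyn}$ is a Feynman propagator.
	With $u := bSf$ and $u' := bSf'$, Plancherel's theorem yields
	\[
		(f|{-\ri}S_\pm f')_M = \frac{1}{2\pi}\int_\Sigma\int_{\mp\tau>0} \big(\hat u \big| \gamma\hat u'\big)\,\rd\tau = (-\ri S_\pm f|f')_M .
	\]
	In particular, $\omega = -\ri S_+$ is formally selfadjoint.

	Under the definiteness assumption, $(\cdot|\cdot)$ is conjugate-symmetric along a Cauchy hypersurface.
	Being independent of $t$, it is so everywhere.
	The forms $(\cdot|\sigma_D(\xi)\cdot)$ with $\xi$ timelike are then conjugate-symmetric and non-degenerate, so their signature is locally constant.
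	At any point, $\rd t$ can be joined to a value of $\nu$ through timelike covectors.
	Hence $(\cdot|\gamma\cdot)$ is positive-definite on all of $M$.
	Thus $-\ri S_\pm \geq 0$, and $S = S_+ + S_-$ gives $0 \leq \omega \leq -\ri S$.
\end{proof}

% ================================================
\section{An example}
% ================================================

We compare~\eqref{eq:Plancherel} with the ground state of an ultrastatic spacetime.
Let $\Sigma$ be compact and $\square = \partial_t^2 + A$, where $A$ is independent of $t$ and formally selfadjoint for a positive-definite form.
Let $e$ be a normalised eigensection with $Ae = \mu^2e$ and $\mu > 0$.
For $f = \phi(t)e$ with $\phi \in \Cc(\R)$, put $a_\pm := \hat\phi(\mp\mu)$.
Then $Gf = \frac{\ri}{2\mu}(a_+\re^{-\ri\mu t} - a_-\re^{\ri\mu t})e$, and therefore
\[
	(f|\omega_+f)_M = \frac{1}{4\pi\mu^2}\int_{-\infty}^0 |\tau|\,\big|a_+\hat\beta(\tau+\mu) - a_-\hat\beta(\tau-\mu)\big|^2\,\rd\tau .
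\]
The function $|\hat\beta|^2$ is even, rapidly decreasing and has integral $2\pi$.
As $\mu \to \infty$ we obtain
\[
	(f|\omega_+f)_M = \frac{|a_+|^2}{2\mu} + O(\mu^{-\infty})\big(|a_+|^2 + |a_-|^2\big).
\]
The first term is the value given by the ground state kernel $\re^{-\ri\mu(t-s)}/(2\mu)$.
Unlike that kernel, formula~\eqref{eq:formula} needs no separate treatment of zero or negative eigenvalues of $A$.

\appendix

% ================================================
\section{Results quoted from the literature} \label{app:quoted}
% ================================================

The results on distributions below are applied entrywise in local frames.

\begin{enumerate}[label=(Q\arabic*),leftmargin=*,itemsep=4pt]
	\item \label{q:split}
	\emph{Global hyperbolicity}~\cite{BeS},~\cite[App.~A.5]{BGP}.
	The spacetime is isometric to $\R \times \Sigma$ with a metric $N^2(-\rd t^2 + h_t)$.
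	Here $N > 0$ is smooth, $h_t$ is a smooth family of Riemannian metrics, $t$ increases to the future, and each $\{t\} \times \Sigma$ is a Cauchy hypersurface.
	The causal relation is closed.
	For compact $Z, Z' \subset M$, the sets $J^+(Z) \cap J^-(Z')$, $J^+(Z) \cap \{t \leq a\}$ and $J^-(Z) \cap \{t \geq a\}$ are compact, where $J^\pm$ denotes the causal future and past.

	\item \label{q:Green}
	\emph{Green's operators}~\cite[Thm.~3.1.1, Sec.~3.4]{BGP}.
	The maps $G^{\ret,\adv} : \Cc \to C^\infty$ are continuous two-sided inverses of $\square$ with $\supp(G^{\ret,\adv}f) \subset J^\pm(\supp f)$.
	Their transposes are the advanced and retarded Green's operators, respectively, of the transpose of $\square$.
	A distributional solution of $\square u = 0$ that vanishes for $t \ll 0$, or for $t \gg 0$, is zero.

	\item \label{q:energy}
	\emph{The energy inequality}, see e.g.~\cite{BT}.
	Let $k \geq 0$ be an integer.
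	For $f$ supported in a fixed compact set and $t$ in a fixed bounded interval, $u = G^{\ret,\adv}f$ satisfies
	\[
		\|u(t)\|_{H^{k+1}(\Sigma)} + \|\partial_tu(t)\|_{H^k(\Sigma)} \leq \mathrm{const}\cdot\|f\|_{L^2(\R;H^k(\Sigma))} .
	\]

	\item \label{q:product}
	\emph{Restrictions and products}~\cite[Thms.~8.2.4, 8.2.9, 8.2.10]{H1}.
	A distribution can be restricted to a submanifold whose conormal bundle does not meet its wavefront set.
	Let $\WF_0(u)$ be the union of $\WF(u)$ and the zero covectors over $\supp u$.
	Then $\WF(u \otimes v) \subset \WF_0(u) \times \WF_0(v)$.
	If $\WF(u) \cap (-\WF(v)) = \emptyset$, then $uv$ is defined and obeys the Leibniz rule, and $\WF(uv)$ lies in the fibrewise sum $\WF_0(u) + \WF_0(v)$.

	\item \label{q:composition}
	\emph{Composition}~\cite[Thm.~8.2.14]{H1}.
	Suppose that $\WF'(F_1)$ and $\WF'(F_2)$ lie in $\dot T^*M \times \dot T^*M$ and that the projection $\supp F_2 \ni (z,y) \mapsto y$ is proper.
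	Then $F_1F_2$ is defined and $\WF'(F_1F_2) \subset \WF'(F_1) \circ \WF'(F_2)$.

	\item \label{q:symbol}
	\emph{Lagrangian distributions}~\cite[Sec.~25.1]{H4}.
	Let $\varLambda$ be a closed conic Lagrangian submanifold of $\dot T^*X$.
	An element of $I^m(X,\varLambda)$ has wavefront set in $\varLambda$.
	Microlocally it is an oscillatory integral with any given non-degenerate phase function for $\varLambda$.
	If there are $d$ phase variables, the amplitude has order $m + (\dim X - 2d)/4$.
	The principal symbol is the leading part of the amplitude on the critical set, times a nowhere vanishing factor determined by the phase function.
	It identifies $I^m/I^{m-1}$ with the Maslov-valued halfdensities on $\varLambda$ that are homogeneous of degree $m + \dim X/4$, and points where it is non-zero lie in the wavefront set.
	Series with terms in $I^{m-j}$, $j = 0,1,\ldots$, can be summed asymptotically.

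	\item \label{q:transport}
	\emph{The transport equation}~\cite[Thm.~25.2.4]{H4}.
	If $K \in I^m(C')$, then $\square K \in I^{m+1}(C')$, with principal symbol $(-\ri\mathcal{L}_{X_p} + c)\sigma_K$.
	Here $\mathcal{L}$ is the Lie derivative and, in a local frame, $c$ is a matrix that is homogeneous of degree one.
	The reference treats a scalar operator $P$ whose principal symbol $p$ vanishes on the projection of $C$, and then $c$ is the subprincipal symbol.
	In a local frame, $\square$ is such an operator plus a first-order matrix operator, whose principal symbol is added to $c$.
\end{enumerate}

% ================================================
\section{Two consequences of well-posedness}
% ================================================

Both lemmas are standard.
We keep the normalisation~\eqref{eq:normal}.

\begin{lemma} \label{lem:smooth}
	Let $R$ be a smooth kernel on $M \times M$ and let $r_0, r_1$ be smooth on $\{t = s\}$.
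	Then there is a smooth kernel $U$ with $\square U = R$, $U|_{t=s} = r_0$ and $\partial_tU|_{t=s} = r_1$.
\end{lemma}

\begin{proof}
	The equations determine the Taylor series of $U$ in $t - s$ recursively.
	By Borel's lemma there is a smooth kernel with this Taylor series.
	After subtracting it, we may assume that $r_0 = r_1 = 0$ and that $R$ vanishes to infinite order at $t = s$.
	Then $\Theta(\pm(t-s))R$ is smooth.
	By~\ref{q:split} and~\ref{q:Green}, $G^{\ret}$ extends continuously to smooth sections supported in $\{t \geq a\}$, and $G^{\adv}$ to those supported in $\{t \leq a\}$.
	Letting these operators act in $x$, with $y$ as a parameter, we obtain the smooth solution
	\[
		U := G^{\ret}\big(\Theta(t-s)R\big) + G^{\adv}\big(\Theta(s-t)R\big).
	\]
	Each term vanishes on one side of $\{t = s\}$, so the Cauchy data are zero.
\end{proof}

\begin{lemma} \label{lem:Sobolev}
	For every $k \in \R$, $G^{\ret}$ and $G^{\adv}$ extend to continuous maps $\Hc^k \to \Hloc^{k+1}$.
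\end{lemma}

\begin{proof}
	Let $k \geq 0$ be an integer and $u = G^{\ret,\adv}f$.
	For $j = 0,1$, \ref{q:energy} bounds $\partial_t^ju$ in $L^2_{\mathrm{loc}}(\R;H^{k+1-j}(\Sigma))$ by the $H^k$-norm of $f$.
	Differentiating $\partial_t^2u = f - A(t)u$ extends this inductively to all $j \leq k+1$, which proves the claim for such $k$.
	The result for the transpose of $\square$ gives the negative integers by duality.
	For the remaining $k$, multiply by cutoff functions on both sides and interpolate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGP}
C.~B\"ar, N.~Ginoux and F.~Pf\"affle,
\emph{Wave equations on Lorentzian manifolds and quantization},
European Mathematical Society, Z\"urich, 2007.

\bibitem{BaS}
C.~B\"ar and A.~Strohmaier,
\emph{An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary},
Amer. J. Math. \textbf{141} (2019), 1421--1455.

\bibitem{BT}
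C.~B\"ar and R.~Tagne Wafo,
\emph{Initial value problems for wave equations on manifolds},
Math. Phys. Anal. Geom. \textbf{18} (2015), Art.~7.

\bibitem{BeS}
A.~N.~Bernal and M.~S\'anchez,
\emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes},
Comm. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem{BF}
M.~Brum and K.~Fredenhagen,
\emph{``Vacuum-like'' Hadamard states for quantum fields on curved spacetimes},
Class. Quantum Grav. \textbf{31} (2014), 025024.

\bibitem{CS}
A.~P.~Contini and A.~Strohmaier,
\emph{Hadamard states for spacetimes with timelike boundaries},
arXiv:2609.13358.

\bibitem{Di}
J.~Dimock,
\emph{Algebras of local observables on a manifold},
Comm. Math. Phys. \textbf{77} (1980), 219--228.

\bibitem{Du}
J.~J.~Duistermaat,
\emph{Fourier integral operators},
Birkh\"auser, Boston, 1996.

\bibitem{DH}
J.~J.~Duistermaat and L.~H\"ormander,
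\emph{Fourier integral operators. II},
Acta Math. \textbf{128} (1972), 183--269.

\bibitem{Fe}
C.~J.~Fewster,
\emph{A general worldline quantum inequality},
Class. Quantum Grav. \textbf{17} (2000), 1897--1911.

\bibitem{FL}
C.~J.~Fewster and B.~Lang,
\emph{Pure quasifree states of the Dirac field from the fermionic projector},
Class. Quantum Grav. \textbf{32} (2015), 095001.

\bibitem{FS}
C.~J.~Fewster and A.~Strohmaier,
\emph{On the construction of Hadamard states from Feynman propagators},
arXiv:2510.11492.

\bibitem{FNW}
S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald,
\emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II},
Ann. Physics \textbf{136} (1981), 243--272.

\bibitem{Ge}
C.~G\'erard,
\emph{Microlocal analysis of quantum fields on curved spacetimes},
European Mathematical Society, Z\"urich, 2019.

\bibitem{GW}
C.~G\'erard and M.~Wrochna,
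\emph{Construction of Hadamard states by pseudo-differential calculus},
Comm. Math. Phys. \textbf{325} (2014), 713--755.

\bibitem{H1}
L.~H\"ormander,
\emph{The analysis of linear partial differential operators I},
Springer, Berlin, 2003.

\bibitem{H4}
L.~H\"ormander,
\emph{The analysis of linear partial differential operators IV},
Springer, Berlin, 2009.

\bibitem{IS}
O.~Islam and A.~Strohmaier,
\emph{On microlocalisation and the construction of Feynman propagators for normally hyperbolic operators},
arXiv:2012.09767, version of December 2024.

\bibitem{La}
P.~D.~Lax,
\emph{Asymptotic solutions of oscillatory initial value problems},
Duke Math. J. \textbf{24} (1957), 627--646.

\bibitem{Le}
M.~Lewandowski,
\emph{Hadamard states for bosonic quantum field theory on globally hyperbolic spacetimes},
J. Math. Phys. \textbf{63} (2022), 013501.

\bibitem{Mo}
V.~Moretti,
\emph{Quantum out-states holographically induced by asymptotic flatness: invariance under spacetime symmetries, energy positivity and Hadamard property},
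Comm. Math. Phys. \textbf{279} (2008), 31--75.

\bibitem{Ra}
M.~J.~Radzikowski,
\emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time},
Comm. Math. Phys. \textbf{179} (1996), 529--553.

\bibitem{St}
A.~Strohmaier,
\emph{Microlocal properties of Cauchy evolution under metric variations},
arXiv:2611.12488.

\bibitem{Va}
A.~Vasy,
\emph{On the positivity of propagator differences},
Ann. Henri Poincar\'e \textbf{18} (2017), 983--1007.

\end{thebibliography}

\end{document}
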